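# A short proof of Young's theorem on undistorted fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Young proved that a Lipschitz $n$-connected closed subset $Z$ of a geodesic space of finite Assouad–Nagata dimension is undistorted up to dimension $n+1$. The known proofs pass through a Federer–Fleming deformation theorem. We give a short proof that uses no deformation theorem, currents or homotopies. We write down a random retraction onto $Z$ that is $Ct$-Lipschitz on a set missing any given point with probability $O(t^{-m-1})$. Since $m$-dimensional volume grows only by a factor $(Ct)^m$, the theorem follows by summing a geometric series.

## 1. Introduction

A metric space $Z$ is *Lipschitz $n$-connected* with constant $\Lambda$ if, for $0\le k\le n$, every $L$-Lipschitz map $S^k\to Z$ has a $\Lambda L$-Lipschitz extension $D^{k+1}\to Z$.

It satisfies $\mathrm{Nagata}(N,c)$ if, for every $s>0$, it has a cover by sets of diameter at most $cs$ such that each set of diameter at most $s$ meets at most $N+1$ members. This condition passes to subsets. A space has *finite Assouad–Nagata dimension* if it satisfies the condition for some $N$ and $c$.

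A Lipschitz $m$-chain is a finite integer combination $\beta=\sum a_j\sigma_j$ of distinct Lipschitz singular $m$-simplices. Its mass is $\sum|a_j|\operatorname{vol}(\sigma_j)$. For a Lipschitz $(m-1)$-cycle $\alpha$ in a space $Y$, let $\mathrm{FV}^m_Y(\alpha)$ be the infimum of the masses of Lipschitz chains in $Y$ with boundary $\alpha$.

The following is the main theorem of [Y1, Theorem 1.3]. It is applied there to solvable groups, Hilbert modular groups and horospheres in buildings.

**Theorem 1 (Young).** *Let $X$ be a geodesic metric space of finite Assouad–Nagata dimension, and let $Z\subset X$ be nonempty and closed, with the restricted metric. Suppose that one of the following holds.*

*(a) $Z$ is Lipschitz $n$-connected.*

*(b) $X$ is Lipschitz $n$-connected, and the boundaries of the components of $X\setminus Z$ are Lipschitz $n$-connected with a uniform constant.*

*Then there is a constant $C$ such that*
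$$\mathrm{FV}^m_Z(\alpha)\le C\,\mathrm{FV}^m_X(\alpha)$$
*for all $1\le m\le n+1$ and all Lipschitz $(m-1)$-cycles $\alpha$ in $Z$.*

The statement in [Y1] also allows an additive constant. As in the erratum [Y2], none is needed here.

### Previous proofs

Young's proof, as corrected in [Y2], combines a Whitney-type cover from [LS] with an $\varepsilon$-fine cover near $Z$. It gives the nerve a metric with simplices of varying sizes and pushes a filling into the nerve. A Federer–Fleming theorem for such complexes then makes the filling simplicial, and it is mapped back to $Z$. Finally, two annuli of small mass correct the boundary.

The strongest result I know is due to Basso, Wenger and Young [BWY, Theorem 1.1]. They treat integral currents in complete spaces and require only $Z$ to have finite dimension. For quasiconvex $Z$, they also allow Euclidean isoperimetric inequalities in place of Lipschitz connectivity. Their proof uses a factorization through a nerve, a deformation theorem with local mass estimates, and a limit of currents.

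### What is new

The contribution of this paper is the proof. We deduce Theorem 1 from the following statement about maps. Here $\operatorname{vol}_f$ is the $m$-dimensional volume measure of $f$, recalled in Section 2. The weight $\rho$ will record the coefficients of a chain.

**Theorem 2.** *Let $m\ge1$, and let $Z$ be a nonempty closed subset of a metric space $X$. Suppose that $Z$ satisfies $\mathrm{Nagata}(N,c)$ and is Lipschitz $(m-1)$-connected with constant $\Lambda$.*

*Let $P$ be a finite simplicial complex of dimension at most $m$, let $f:P\to X$ be Lipschitz, let $\rho:P\to[0,\infty)$ be bounded and Borel, and let $\varepsilon>0$. Then there is a Lipschitz map $f':P\to Z$ that agrees with $f$ on $f^{-1}(Z)$ and satisfies*
$$\int_P\rho\,d\operatorname{vol}_{f'}\le C(m,\Lambda,c)\,(N+1)^m\int_P\rho\,d\operatorname{vol}_f+\varepsilon .$$

Like the earlier proofs, ours uses a Whitney-type cover and extension over skeleta. It is simpler in two respects.

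- **There is no deformation theorem.** We subtract from a family of random bump functions their $(m+2)$-nd largest value. At most $m+1$ of them remain positive, so we land in an $m$-skeleton in one step. One union bound controls the cost.
- **There is no boundary correction.** Points of $Z$ never move, so we need no fine cover, annuli or limit of chains.

The one further tool is the classical Whitney extension lemma, whose Euclidean case is also used in [Y2]. We prove it in the appendix. Only basic measure theory and polyhedral geometry are taken for granted.

Theorem 2 also gives slightly more than Theorem 1. The new filling has the same domain as the old one, so discs are replaced by discs, and the constant is polynomial in $N$. We do not reprove the results of [BWY] on general currents or on isoperimetric hypotheses.

### Sources of the ideas

Averaging over singular projections goes back to Federer and Fleming [FF], and was used for Sobolev maps by Hardt and Lin [HL]. Zimmerman [Zi] constructs Sobolev extensions from Euclidean domains into Lipschitz connected spaces. Lee and Naor [LN] brought random partitions into Lipschitz extension. Our probability estimate is analogous to the estimate for randomly shifted distances in [MPVX, Lemma 2.2]. Keeping a map on a good set and re-extending it elsewhere is the Lipschitz truncation method, used for Lipschitz connected targets by Hajłasz and Schikorra [HS].

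## 2. Standard facts

**Complexes.** We regard a point of a simplicial complex as a probability vector on the vertex set, write $\delta_v$ for the vertex $v$, and use the $\ell^1$ distance $\|p-q\|$. We need the following gluing fact.

**(G)** *Suppose a map is $K$-Lipschitz on each of two simplices $\sigma,\tau$ and sends the vertices of $\sigma\cup\tau$ to a set of diameter at most $K$. Then it is $3K$-Lipschitz on $\sigma\cup\tau$.*

Indeed, let $p\in\sigma$ and $q\in\tau$. If $\sigma$ and $\tau$ are disjoint, then $\|p-q\|=2$ and the images are at most $5K$ apart. If they share a vertex $v$, then the point $\min(p,q)+\frac12\|p-q\|\delta_v$ lies in $\sigma\cap\tau$ and is within $\|p-q\|$ of both $p$ and $q$.

**Volume.** Let $P$ be a finite complex of dimension at most $m$ and let $f:P\to X$ be Lipschitz. The formula
$$\operatorname{vol}_f(E)=\int_X\#\big(E\cap f^{-1}(x)\big)\,d\mathcal H^m(x)$$
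defines a finite Borel measure on $P$, with total mass $\operatorname{vol}(f)$. Equivalently, $\operatorname{vol}_f(E)$ is the supremum of $\sum_l\mathcal H^m(f(E_l))$ over countable Borel partitions of $E$ [F, 2.10.8–2.10.11]. Hence:

**(V1)** $\operatorname{vol}_f\le \operatorname{Lip}(f)^m\,\mathcal H^m$.

**(V2)** If $f'=F\circ f$ on $E$ and $F$ is $L$-Lipschitz on $f(E)$, then $\operatorname{vol}_{f'}\le L^m\operatorname{vol}_f$ on $E$.

The other usual definitions of volume differ from this one by factors bounded in terms of $m$.

**Extensions.** In the next two lemmas, $Z$ is nonempty and Lipschitz $(m-1)$-connected with constant $\Lambda$.

**Lemma 3.** *Let $\Sigma$ be the $m$-skeleton of the simplex with vertex set $Z$. There are a constant $C_0=C_0(m,\Lambda)$ and a map $b:\Sigma\to Z$ such that $b(\delta_z)=z$ and*
$$d(b(p),b(q))\le C_0\operatorname{diam}(\operatorname{supp}p\cup\operatorname{supp}q)\,\|p-q\| .$$

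*Proof.* The inequality holds on the vertices. Suppose it holds on the $(k-1)$-skeleton, where $1\le k\le m$. On the boundary of a $k$-simplex with vertex set $S$, the map $b$ has Lipschitz constant at most a fixed multiple of $\operatorname{diam}S$. Lipschitz connectivity extends it over the simplex with a bound of the same form. By (G), the inequality then holds on the $k$-skeleton with a larger constant. ∎

**Lemma 4 (Whitney extension).** *Let $P$ be a finite complex of dimension at most $m$, and let $A\subset P$ be closed. Every $L$-Lipschitz map $A\to Z$ extends to a $C(P,\Lambda)L$-Lipschitz map $P\to Z$.*

This is classical [A, JLS, LS] and is proved in the appendix. The constant may depend on $P$ in any way. What matters is that it does not depend on $A$.

## 3. A random retraction

Let $X$ and $Z$ be as in Theorem 2, and put $M=30(N+1)$. In this section, $C_1$ and the constants implicit in $\lesssim$ depend only on $m,\Lambda,c$.

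**Proposition 5.** *There are random closed sets $G_t\subset X$, for $t\ge1$, that contain $Z$ and increase with $t$, and a random map $F:\bigcup_tG_t\to Z$ with $F|_Z=\mathrm{id}$, such that:*

*(i) for every outcome and every $t$, the map $F$ is $C_1t$-Lipschitz on $G_t$;*

*(ii) $\Pr[x\notin G_t]\le (M/t)^{m+1}$ for every $x\in X$ and every $t$.*

*Proof.* Write $r(x)=d(x,Z)$.

**The cover.** For each $s\in\{2^j:j\in\mathbb Z\}$, choose a cover $\mathcal B_s$ of $Z$ by nonempty subsets of diameter at most $5cs$, such that each subset of $Z$ of diameter at most $5s$ meets at most $N+1$ of them. For each index $i=(s,B)$ with $B\in\mathcal B_s$, pick $z_i\in B$ and put
$$W_i=\{x\in X: r(x)\ge s,\ d(x,B)<2s\}.$$

Let $I(x)$ be the set of indices $i=(s,B)$ with $d(x,W_i)<s/2$, where $d(x,\emptyset)=\infty$. For $i\in I(x)$, the triangle inequality gives
$$\frac s2<r(x)\le d(x,B)<\frac{5s}2,\qquad d(x,z_i)\le(5+10c)\,r(x). \tag{1}$$
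So at most three scales $s$ occur in $I(x)$. At each of them, the sets $B$ that occur all meet $\{z\in Z:d(x,z)<5s/2\}$, which has diameter at most $5s$. Therefore $|I(x)|\le3(N+1)$.

**The construction.** For each index $i=(s,B)$, choose $\xi_i$ independently and uniformly in $[s/4,s/2]$. Put
$$u_i(x)=\big(\xi_i-d(x,W_i)\big)_+ .$$
These functions are 1-Lipschitz, and $u_i(x)=0$ unless $i\in I(x)$. If $x\notin Z$, take the scale $s$ with $s\le r(x)<2s$. Then $x\in W_i$ for some $i$ of that scale, so
$$\max_i u_i(x)>r(x)/8. \tag{2}$$

Let $\theta(x)$ be the $(m+2)$-nd largest of the numbers $u_i(x)$, counted with repetition. That is,
$$\theta(x)=\min_{|S|=m+1}\theta_S(x),\qquad\text{where}\quad \theta_S(x)=\max_{j\notin S}u_j(x).$$
This formula shows that $\theta$ is 1-Lipschitz. Define
$$w_x=\sum_i\big(u_i(x)-\theta(x)\big)_+\,\delta_{z_i},\qquad G_t=\{x\in X: r(x)\le t\|w_x\|\}.$$
The sum has at most $m+1$ nonzero terms, and each coefficient is 2-Lipschitz in $x$. Hence
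$$\|w_x-w_y\|\le4(m+1)\,d(x,y). \tag{3}$$
The sets $G_t$ are therefore closed, and they clearly contain $Z$ and increase with $t$.

For $x\in G_t\setminus Z$ we have $w_x\neq0$, so $p_x=w_x/\|w_x\|$ is a point of the complex $\Sigma$ of Lemma 3. Set
$$F(x)=b(p_x)\ \text{ for }x\in\textstyle\bigcup_tG_t\setminus Z,\qquad F(z)=z\ \text{ for }z\in Z.$$

**Proof of (i).** By (1), the support of $p_x$ lies within distance $(5+10c)r(x)$ of $x$. Apply Lemma 3 to $p_x$ and a vertex in its support. This gives
$$d(F(x),x)\lesssim r(x), \tag{4}$$
which also holds trivially on $Z$.

Let $x,y\in G_t$. If $d(x,y)\ge r(x)$, then $r(y)\le2d(x,y)$, and (4) gives $d(F(x),F(y))\lesssim d(x,y)$.

If $d(x,y)<r(x)$, then $0<r(y)<2r(x)$. So $x,y\notin Z$, and $\operatorname{supp}p_x\cup\operatorname{supp}p_y$ has diameter $\lesssim r(x)$. By Lemma 3, (3) and the definition of $G_t$,
$$d(F(x),F(y))\lesssim r(x)\,\|p_x-p_y\|\le r(x)\,\frac{2\|w_x-w_y\|}{\|w_x\|}\lesssim t\,d(x,y).$$

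**Proof of (ii).** We may assume $x\notin Z$ and $t\ge8$, since otherwise the claim is trivial. Suppose $x\notin G_t$. Then
$$\max_iu_i(x)-\theta(x)\le\|w_x\|<r(x)/t,$$
so $\theta(x)>0$ by (2). Let $S$ consist of $m+1$ indices with the largest values $u_i(x)$. These values are at least $\theta_S(x)=\theta(x)>0$. Hence $S\subset I(x)$, and
$$\theta_S(x)\le \xi_i-d(x,W_i)<\theta_S(x)+r(x)/t\qquad\text{for all }i\in S. \tag{5}$$

Now fix any set $S\subset I(x)$ of size $m+1$ and condition on the $\xi_j$ with $j\notin S$. This determines $\theta_S(x)$. The event (5) then confines each of the $m+1$ independent variables $\xi_i$, $i\in S$, to an interval of length $r(x)/t$. By (1), each of them is uniform on an interval of length $s/4>r(x)/10$. So (5) has probability at most $(10/t)^{m+1}$.

The set $I(x)$ is not random, and it has at most $(3(N+1))^{m+1}$ subsets of size $m+1$. The union bound gives (ii). ∎

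The function $\|w_x\|$ is measurable in $\xi$ and continuous in $x$. It is therefore jointly measurable when $x$ ranges over a compact set, which justifies the use of Fubini's theorem below. No measurability of $F$ in $\xi$ is needed.

## 4. Proof of Theorem 2

Put $t_k=2^kM$. Let $E_0=G_{t_0}$, and let $E_k=G_{t_k}\setminus G_{t_{k-1}}$ for $k\ge1$. By (ii), for all $x\in X$ and $k\ge0$,
$$\Pr[x\notin G_{t_k}]\le2^{-k(m+1)},\qquad \Pr[x\in E_k]\le2^{-(k-1)(m+1)}. \tag{6}$$

Fix an integer $J\ge0$. For each outcome, $F\circ f$ is $C_1t_J\operatorname{Lip}(f)$-Lipschitz on the closed set $A=f^{-1}(G_{t_J})$. By Lemma 4, it extends from $A$ to a $C_2t_J$-Lipschitz map $f':P\to Z$. Here $C_2$ depends on $P$ and $f$, but not on $J$ or on the outcome. Since $Z\subset G_{t_J}$ and $F|_Z=\mathrm{id}$, we have $f'=f$ on $f^{-1}(Z)$.

Let $\mu=f_*(\rho\operatorname{vol}_f)$ and $\nu=f_*(\rho\,\mathcal H^m)$. These are finite, nonrandom measures concentrated on the compact set $f(P)$. Apply (V2) on each $f^{-1}(E_k)$ with $k\le J$, and (V1) on $P\setminus A$. We get
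$$\int_P\rho\,d\operatorname{vol}_{f'}\le\sum_{k=0}^J(C_1t_k)^m\mu(E_k)+(C_2t_J)^m\,\nu(X\setminus G_{t_J}). \tag{7}$$

By (6) and Fubini's theorem, the expectation of the right side is at most
$$2^{m+1}(C_1M)^m\mu(X)\sum_{k=0}^\infty2^{-k}\;+\;2^{-J}(C_2M)^m\nu(X).$$
Choose $J$ so large that the last term is at most $\varepsilon$. Then choose an outcome for which the right side of (7) is at most its expectation. For that outcome,
$$\int_P\rho\,d\operatorname{vol}_{f'}\le2^{m+2}(30C_1)^m(N+1)^m\int_P\rho\,d\operatorname{vol}_f+\varepsilon. \qquad ∎$$

## 5. Proof of Theorem 1

**Case (a).** The set $Z$ inherits a Nagata condition from $X$, so Theorem 2 applies for $1\le m\le n+1$. Let $\beta=\sum a_j\sigma_j$ be a Lipschitz $m$-chain in $X$ with $\partial\beta=\alpha$. If there is none, there is nothing to prove.

Form the usual finite $\Delta$-complex $P$ of $\beta$. It has one cell for each distinct singular simplex $\tau$ among the $\sigma_j$ and their iterated faces. Let $\chi_\tau$ be the characteristic map of that cell, and define $f:P\to X$ by $f\circ\chi_\tau=\tau$. After two barycentric subdivisions, $P$ is a simplicial complex and the maps $\chi_\tau$ are piecewise linear. The map $f$ is Lipschitz on each simplex, hence Lipschitz by (G).

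Let $\rho$ equal $|a_j|$ on the open cell of $\sigma_j$, and $0$ elsewhere. Then $\int\rho\,d\operatorname{vol}_f=\operatorname{mass}\beta$. Take $f'$ from Theorem 2 and put $\tau'=f'\circ\chi_\tau$.

The assignment $\tau\mapsto\tau'$ commutes with taking faces, and $\tau'=\tau$ whenever $\tau$ lies in $Z$. Thus $\beta'=\sum a_j\sigma_j'$ is a Lipschitz chain in $Z$ with $\partial\beta'=\alpha$, and
$$\operatorname{mass}\beta'\le\int_P\rho\,d\operatorname{vol}_{f'}\le C\operatorname{mass}\beta+\varepsilon .$$
Let $\varepsilon\to0$ and take the infimum over $\beta$.

**Case (b).** Following [Y2], we show that (b) implies (a). Since $X$ is geodesic, the components $X_\gamma$ of $X\setminus Z$ are open and $\partial X_\gamma\subset Z$.

Given an $L$-Lipschitz map $S^k\to Z$ with $k\le n$, extend it to a $CL$-Lipschitz map $g:D^{k+1}\to X$. The sets $U_\gamma=g^{-1}(X_\gamma)$ are open and disjoint, they miss $S^k$, and $g(\partial U_\gamma)\subset\partial X_\gamma$. The ball is bi-Lipschitz to a simplex. So for each nonempty $U_\gamma$, Lemma 4 extends $g|_{\partial U_\gamma}$ to a $C'L$-Lipschitz map $g_\gamma:\overline{U_\gamma}\to\partial X_\gamma$, with $C'\ge C$ independent of $g$ and $\gamma$.

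Define $h:D^{k+1}\to Z$ to be $g_\gamma$ on $U_\gamma$ and $g$ on $g^{-1}(Z)$. This extends the given map. A segment $[x,y]$ either lies in one $U_\gamma$ or meets $g^{-1}(Z)$. In the second case, split it at its first and last points in $g^{-1}(Z)$. The two endpoints of each piece then lie together in $g^{-1}(Z)$ or in a single $\overline{U_\gamma}$. In both cases $d(h(x),h(y))\le C'L|x-y|$, so (a) holds. ∎

**Remark.** The proof also works if the mass of a Lipschitz chain is taken to be the mass of the current it induces, which allows cancellation. With $T=\sum a_j\chi_{\sigma_j}$, we have the identity of currents
$$f'_\#T=\sum_{k\le J}F_\#(\beta\llcorner E_k)+f'_\#\big(T\llcorner(P\setminus A)\big).$$
So the right side of (7) bounds the mass of $f'_\#T$, with $\mu$ now the mass measure of $\beta$ and with a possibly larger $C_2$. The rest is unchanged.

## Appendix. Proof of Lemma 4

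Let $g:A\to Z$ be $L$-Lipschitz. If $A$ is empty, take a constant map.

Let $D$ be the number of vertices of $P$, and let $Q=[0,1]^D$. The map $p\mapsto p/\|p\|_\infty$ is a bi-Lipschitz embedding of $P$ in the $m$-skeleton $Q^{(m)}$. So it suffices to extend $g$ from a nonempty closed set $A\subset Q^{(m)}$ to $Q^{(m)}$. We use the Euclidean metric, and implicit constants depend only on $D$ and $\Lambda$.

Take the Whitney cubes of $Q\setminus A$, that is, the maximal closed dyadic cubes $R\subset Q$ with $\operatorname{diam}R\le d(R,A)$. They cover $Q\setminus A$, and by maximality
$$\operatorname{diam}R\le d(x,A)\le4\operatorname{diam}R\qquad(x\in R). \tag{8}$$
In particular, they form a locally finite family in $Q\setminus A$.

Call a $k$-face of a Whitney cube a *$k$-cell* if it contains no smaller such $k$-face. This gives the usual cell decomposition of $Q\setminus A$: the open cell containing $x$ is the open face through $x$ of a smallest Whitney cube containing $x$. Each face of a Whitney cube is a finite union of cells, and $Q^{(m)}\setminus A$ is a union of cells of dimension at most $m$.

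We extend $g$ over the cells of dimension $k\le m$ by induction, with Lipschitz constant $\lesssim L$ on each cell.

- For a vertex $v$, choose a nearest point $a_v\in A$ and put $g(v)=g(a_v)$.
- For a 1-cell $[v,v']$, (8) gives $|a_v-a_{v'}|\lesssim|v-v'|$. Extend by Lipschitz 0-connectivity.
- For $k\ge2$, any two boundary points of a $k$-cell are joined within the boundary by a polygonal path of length comparable to their distance. So $g$ has Lipschitz constant $\lesssim L$ on the whole boundary. Rescale and extend by Lipschitz $(k-1)$-connectivity.

Let $x$ lie in one of these cells, a face of the Whitney cube $R$, and let $v$ be a vertex of the cell. For $a\in A$, (8) gives $|x-v|\le|x-a|$ and $|a_v-a|\le6|x-a|$. Hence
$$d(g(x),g(a))\le d(g(x),g(v))+L|a_v-a|\lesssim L|x-a| . \tag{9}$$
The bound $d(g(x),g(a))\lesssim L|x-a|$ also holds for $x\in A$.

Finally, $Q^{(m)}$ is a connected compact polyhedron, so any $x,y\in Q^{(m)}$ are joined in it by a polygonal path of length $\lesssim|x-y|$. If the path misses $A$, it splits into finitely many segments, each in a cell of dimension at most $m$. If it meets $A$ at a point $a$, apply (9) to $x$ and to $y$. In both cases $d(g(x),g(y))\lesssim L|x-y|$. ∎
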